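\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Convergent Two-sided Bounds beyond the\\
Finite Temperature Gaussian Effective Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite temperature Gaussian effective potential (FTGEP) is made the starting
point of a convergent scheme. For a $(1+1)$-dimensional scalar field in infinite
volume and without ultraviolet cutoff, we construct decreasing upper bounds and
increasing lower bounds on the exact effective potential. At order $n$ they are
built from vacuum diagrams with at most $2n+2$ vertices and one stability
constant. At every positive temperature and every interaction strength, the
distance between the two bounds is proved to be $O(e^{-c\sqrt n})$ for quartic
potentials, and $O(e^{-cn^a})$ with $a=2/(2q^2-q+1)$ for any stable polynomial
of degree $2q$. For the massive sine-Gordon interaction $\cos\kappa\phi$ with
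$\kappa^2<2\pi$ it is $O(e^{-cn})$. The upper bounds converge also for mixtures
of polynomial, trigonometric and exponential potentials.
\end{abstract}

\maketitle

The Gaussian wave-functional approach is one of the simplest non-perturbative
methods of field theory, at zero and at finite temperature \cite{Stevenson}.
Working in thermofield dynamics, Lu obtained the finite temperature Gaussian
effective potential (FTGEP) of a scalar field with a general potential
\cite{Lu}. The FTGEP lies above the exact effective potential, but the method
does not tell by how much. Corrections have been calculated by expanding around
the Gaussian \cite{post}. Such optimized expansions, like Pad\'e approximants,
are known to converge for the anharmonic oscillator \cite{delta,LMSW}, and
convergent reorganizations exist on finite lattices \cite{Chen}. In continuum
$P(\phi)_2$ theory, Borel summability is proved at weak coupling \cite{EMS} and
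is used numerically beyond it \cite{SSV}. Accurate variational upper bounds come
from Hamiltonian truncation \cite{RV}, whose error decreases as a power of the
cutoff, and from continuous matrix product states \cite{Tilloy}. Closest to the
present work, L\'ajer and Konik \cite{LK} iterated the tail states of
Ref.~\cite{EMRV} into a cutoff-free variational Krylov sequence for
$\lambda\phi^4_{(1+1)}$, and evaluated its first orders. Certified two-sided
bounds are available for lattice systems and in quantum mechanics
\cite{bootstrap}. As far as we know, no rate of convergence has been proved for
these cutoff-free variational sequences, and no convergent lower bounds
accompany them. This letter supplies both. We enclose the exact effective
potential between two sequences of diagrammatic bounds, the upper one starting
from the FTGEP, and prove that the enclosure shrinks faster than any power of
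the order.

The model is a scalar field in $(1+1)$ dimensions at inverse temperature
$0<\beta<\infty$, with
\begin{equation}
{\cal L}=\tfrac12\partial_\mu\phi\,\partial^\mu\phi-V(\phi),\qquad
V(\phi)=U(\phi)+\sum_i a_i\cos(\kappa_i\phi+\vartheta_i)
        +\sum_i a'_i e^{\kappa'_i\phi}.
\label{model}
\end{equation}
Here $U$ is a real polynomial of degree $2q\ge2$ with positive leading
coefficient. The sums are finite and may be empty, all parameters are real,
$a'_i>0$, and $\kappa_i^2,\kappa_i'^2<2\pi$. We exclude the trivial case of
quadratic $V$. No coefficient of $U$ and no amplitude $a_i,a_i'$ is assumed
small, and double wells are allowed. As in Ref.~\cite{Lu}, the Hamiltonian is
normal-ordered with respect to a mass $Q$. If $F(j)$ is the free-energy density
for the potential $V-j\phi$, the exact effective potential is
\begin{equation}
{\cal V}(\varphi)=\sup_j\,[F(j)+j\varphi].
\label{legendre}
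\end{equation}
We first construct the trial wave functionals and the two bounds, then prove
their convergence, and end with a short discussion. The standard facts used
about Gaussian measures and $P(\phi)_2$ Hamiltonians can be found in
Refs.~\cite{Simon,SHK,Janson}.

We start from the Gaussian approximation. A pair $(\varphi_0,\mu)$ with $\mu>0$
will be called a reference. Put $f_p=\sqrt{p^2+\mu^2}$ and
\[
\sigma_T=\int\frac{dp}{2\pi}\frac{1}{f_p(e^{\beta f_p}-1)},\qquad
\nu=\exp\Big[\frac12\Big(\sigma_T+\frac1{4\pi}\ln\frac{Q^2}{\mu^2}\Big)
\frac{d^2}{d\phi^2}\Big]V .
\]
The free-energy density of the Gaussian thermal vacuum is \cite{Lu}
\begin{equation}
{\cal V}_G(\varphi_0,\mu)=\nu(\varphi_0)+\frac{\mu^2-Q^2}{8\pi}
-\frac{\mu^2}{2}\sigma_T+\frac1\beta\int\frac{dp}{2\pi}\ln(1-e^{-\beta f_p}),
\label{gauss}
\end{equation}
and the FTGEP is ${\cal V}_T(\varphi)=\inf_\mu{\cal V}_G(\varphi,\mu)$.

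The entropy of a non-Gaussian thermal vacuum is hard to evaluate. We avoid it by
exchanging space and imaginary time, following H\o egh-Krohn \cite{HK}. Write
$\phi=\varphi_0+\xi$, where $\xi(\tau,x)$ is the Gaussian field with the thermal
propagator
\[
G(\tau,x)=\frac1\beta\sum_{l\in\mathbb Z}
\frac{e^{2\pi il\tau/\beta-\omega_l|x|}}{2\omega_l},\qquad
\omega_l^2=(2\pi l/\beta)^2+\mu^2 .
\]
Colons will denote Wick ordering with respect to $G$. Re-ordering
\cite{Coleman} splits the Hamiltonian density into a free part of mass $\mu$, a
constant, and the interaction $:\!w(\xi)\!:$, where
\begin{equation}
w(u)=\nu(\varphi_0+u)-\nu(\varphi_0)-\tfrac12\mu^2u^2-ju .
\end{equation}
The first two parts contribute ${\cal V}_G-j\varphi_0$ to $F(j)$.

Now regard $x$ as the time, and let $\gamma$ be the distribution of
$\xi(\cdot,0)$. Wave functionals on the circle $0\le\tau<\beta$, divided by the
Gaussian one, form the space $L^2(\gamma)$. The Gaussian itself becomes the
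constant function $1$. We write $\|\cdot\|_p$ for $L^p$ norms and
$\|\cdot\|=\|\cdot\|_2$, and understand operator inequalities in the sense of
forms. Let $H_0$ be the free Hamiltonian with frequencies $\omega_l$ and
$H_01=0$, and let $\hat N\le H_0/\mu$ count its quanta. Set
\begin{equation}
H=H_0+W,\qquad W=\int_0^\beta :\!w(\xi(\tau,0))\!:d\tau .
\end{equation}
Then $\langle1,W1\rangle=0$ and $W\ne0$.

For every reference, $W\in L^p$ for some $p>2$. We call a reference stable if
also
\begin{equation}
\int e^{-sW}d\gamma<\infty\quad\hbox{for all $s>0$ and all $j$}.
\label{stable}
\end{equation}
Every reference is stable when $q\ge2$, and those with $\mu^2=U''$ are stable
when $q=1$. By H\"older's inequality these claims may be checked term by term.
The polynomial part of $w$ is linear or bounded below, and Nelson's estimate
applies \cite{Simon}. The covariance of $\sqrt{2\pi}\,\xi(\cdot,0)$ is locally
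$-\ln|\tau-\tau'|$ plus a function of Sobolev class $H^2$. Hence each cosine
term has exponential moments of all orders and both signs, by Theorem 1.3 of
Ref.~\cite{JSW}, which requires $\kappa_i^2/2\pi<1$. Each exponential term is
bounded below and lies in $L^p$ for $p<4\pi/\kappa_i'^2$ \cite{GMC}.

Fix a stable reference. Under these conditions $H$ is essentially self-adjoint
on $D(H_0)\cap D(W)$, its eigenvectors lie in every $L^p$ with $p<\infty$, and a
lowest eigenvalue is simple with a positive eigenvector \cite{SHK,Simon}. The
Feynman--Kac formula reads
\begin{equation}
e^{-\ell H}1={\bf E}\,[\,e^{-X}\mid\xi(\cdot,0)\,],\qquad
X=\int_0^\ell dx\int_0^\beta :\!w(\xi(\tau,x))\!:d\tau .
\label{FK}
\end{equation}
We shall also use Nelson's inequality \cite{Janson} for functionals with at most
$N$ quanta,
\begin{equation}
\|\psi\|_p\le(p-1)^{N/2}\|\psi\|\qquad(p\ge2),
\label{hyper}
\end{equation}
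and the logarithmic Sobolev inequality \cite{Gross} for real unit vectors,
\begin{equation}
\int\psi^2\ln\psi^2\,d\gamma\le\frac2\mu\langle\psi,H_0\psi\rangle .
\label{LSI}
\end{equation}
Jensen's inequality gives
$-s\langle\psi,W\psi\rangle\le\int\psi^2\ln\psi^2d\gamma+\ln\int e^{-sW}d\gamma$.
With $s=4/\mu$ and Eq.~(\ref{LSI}), this yields the familiar stability bound
\begin{equation}
H\ge\tfrac12H_0-B\qquad\hbox{for any}\quad
B\ge\frac\mu4\ln\int e^{-4W/\mu}d\gamma .
\label{B}
\end{equation}
We fix such a $B$, bounded on bounded sets of $j$. A crude value is enough. For
polynomial $V$, Nelson's argument provides one explicitly. Let $W_m$ be $W$ with
the modes $|l|>m$ averaged out. Then $W_m\ge-k_m$, with explicit constants
$k_m=O(\ln^qm)$ increasing to infinity, and $\|W-W_m\|=O(m^{-1/3})$ is an
explicit mode sum. Markov's inequality and Eq.~(\ref{hyper}) give the convergent
majorant
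\[
\int e^{-sW}d\gamma\le e^{s(k_1+1)}+\sum_{m\ge1}e^{s(k_{m+1}+1)}
\inf_{p\ge2}\big[(p-1)^q\|W-W_m\|\big]^p .
\]

On the circle $H_0$ has compact resolvent, and by Eq.~(\ref{B}) so has $H$. Let
$-z_*$ be the lowest eigenvalue of $H$, $\Omega>0$ its unit eigenvector, and
$\Delta>0$ the gap above it. We have $z_*\le B$, and $z_*>0$ because
$\langle1,H1\rangle=0$ while $H1\neq0$. Switching on the interaction over a
length $\ell$ multiplies the partition function by
${\bf E}e^{-X}=\langle1,e^{-\ell H}1\rangle$. Letting $\ell\to\infty$, we obtain
\begin{equation}
F(j)={\cal V}_G(\varphi_0,\mu)-j\varphi_0-z_*/\beta .
\label{exact}
\end{equation}
A change of reference is a shift together with a Bogoliubov transformation. On
the circle it is unitary and leaves $\beta({\cal V}_G-j\varphi_0)+H$ unchanged
\cite{Coleman,RV}. So Eq.~(\ref{exact}) holds for every reference, and
$z_*/\beta$ is exactly the error of the Gaussian free energy. Our task is to
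enclose $z_*$.

Next we build the trial wave functionals. For $z>0$ let $K=H_0+z$ and
$R=K^{-1}$. Let $P=P_N$ project onto the states with at most $N$ quanta, of
arbitrary momenta, and let $P^\perp=1-P$. By H\"older's inequality and
Eq.~(\ref{hyper}), $WP$ is bounded. Define
\begin{equation}
\psi_k=(RPW)^k1,\qquad {\cal K}_n={\rm span}\{\psi_0,\dots,\psi_n\},\qquad
b_0=z,\quad b_k=\langle1,W\psi_{k-1}\rangle .
\label{trial}
\end{equation}
Without the projector these are the Brillouin--Wigner vectors, used
variationally by Goldhammer and Feenberg \cite{GF} and, in a block form, in
Ref.~\cite{LK}. Writing $R=\int_0^\infty e^{-xK}dx$ and applying Wick's theorem,
we find
\begin{equation}
b_k=\int\limits_{0=x_1<\dots<x_k}\!\!\!\!d^{k-1}x\;e^{-zx_k}
\int\limits_{[0,\beta]^k}\!\!d^k\tau\;
\exp\Big(\sum_{i<i'}G_{ii'}\partial_{u_i}\partial_{u_{i'}}\Big)
\prod_{i=1}^kw(u_i)\Big|_{u=0},
\label{diagrams}
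\end{equation}
where $G_{ii'}=G(\tau_i-\tau_{i'},x_i-x_{i'})$, and one keeps only the graphs in
which at most $N$ lines cross each interval $(x_i,x_{i+1})$. Thus $b_k$ is a
finite sum of convergent vacuum diagrams, connected or not.

One case is simpler. If $q=1$ and there are no exponentials, we speak of the
massive sine-Gordon case. For a stable reference, Eq.~(\ref{stable}) then holds
for $-W$ too. Hence $\pm W\le\frac12H_0+{\rm const}$, and $K^{-1/2}WK^{-1/2}$ is
bounded. In this case we also admit $N=\infty$, that is $P=1$, with $W$ acting
as a form.

The upper bound follows from the identities
$\langle\psi_i,K\psi_k\rangle=b_{i+k}$ and
$\langle\psi_i,W\psi_k\rangle=b_{i+k+1}$. The form of $H+z$ on ${\cal K}_n$ is
therefore the Hankel matrix
\begin{equation}
M_n(z)=(b_{i+k}+b_{i+k+1})_{0\le i,k\le n}.
\end{equation}
If $M_n(z)$ has a negative eigenvalue, then $z<z_*$. So, for any reference,
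\begin{equation}
z_n^-\equiv\sup\{z>0:\ M_n(z)\hbox{ has a negative eigenvalue for some }N\}
\le z_* ,
\label{zminus}
\end{equation}
with $z_n^-=0$ if there is no such $z$. The sequence is nondecreasing and
$z_0^-=0$. For $n=1$ the condition reads $z(b_2+b_3)<b_2^2$. It holds for small
$z$ once $PW1\neq0$, because $W1\perp1$, so that $b_2$ and $b_3$ have finite
limits at $z=0$ and the limit of $b_2$ is positive. The first step thus always
lowers the Gaussian free energy.

For the lower bound we use the fixed stable reference. Equation (\ref{B}) implies
\begin{equation}
K\le2(H+z)+2B\qquad(z>0).
\label{KH}
\end{equation}
At $z=z_*$ this gives
$\langle\Omega,H_0\Omega\rangle\le\langle\Omega,K\Omega\rangle\le2B$. Jensen's
inequality for the measure $\Omega^2d\gamma$ and Eq.~(\ref{LSI}) then bound the
overlap of the exact state with the Gaussian:
\begin{equation}
\langle1,\Omega\rangle=\int\Omega^2e^{-\ln\Omega}d\gamma
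\ge\exp\Big(-\frac12\int\Omega^2\ln\Omega^2d\gamma\Big)\ge e^{-2B/\mu}.
\label{overlap}
\end{equation}
Consider how well the equation $(H+z)\chi=1$ can be solved in the trial space,
and put
\begin{equation}
d_n(z)=\inf_N\ \min_{\chi\in{\cal K}_n}\|R^{1/2}r\|^2,\qquad r=1-(H+z)\chi .
\label{dn}
\end{equation}
At $z=z_*$ we have $\langle r,\Omega\rangle=\langle1,\Omega\rangle$ for every
$\chi$. The Schwarz inequality gives
$\langle1,\Omega\rangle^2\le\|R^{1/2}r\|^2\langle\Omega,K\Omega\rangle$, whence
\begin{equation}
d_n(z_*)\ge\Theta\equiv\frac{e^{-4B/\mu}}{2B}.
\label{exclusion}
\end{equation}
Any $z$ with $d_n(z)<\Theta$ is thereby excluded, and
\begin{equation}
z_n^+\equiv\sup\{0<z\le B:\ d_n(z)\ge\Theta\}\ge z_* .
\label{zplus}
\end{equation}
This sequence is nonincreasing. Unlike Temple's inequality, Eq.~(\ref{zplus})
needs no information on excited levels.

For each $N$, Eq.~(\ref{dn}) is a least-squares problem whose coefficients are
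diagrams with at most $2n+2$ vertices. If $V$ is a polynomial and
$N\ge2q(n+1)$, the projector plays no role. Then $Rr$ ranges over all
$\sum_{k\le n+1}c_k\psi_k$ with $\sum(-1)^kc_k=1/z$, and the minimum equals
\begin{equation}
\Big[z^2\sum_{i,k=0}^{n+1}(-1)^{i+k}({\sf b}^{-1})_{ik}\Big]^{-1},\qquad
{\sf b}=(b_{i+k})_{0\le i,k\le n+1}.
\label{christoffel}
\end{equation}
The matrix ${\sf b}$ is invertible because $\psi_k$ has degree exactly $2qk$.
Expression (\ref{christoffel}) is a Christoffel function, and
Eq.~(\ref{exclusion}) parallels the classical bound on an atom of a measure with
given moments \cite{Akhiezer}.

We can now state the result. Define
\begin{equation}
\overline F_n(j)=\inf_{\varphi_0,\mu}\big[{\cal V}_G-j\varphi_0-z_n^-/\beta\big],
\qquad
\underline F_n(j)={\cal V}_G-j\varphi_0-z_n^+/\beta ,
\end{equation}
the second with the fixed stable reference. Let $\overline{\cal V}_n$ and
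$\underline{\cal V}_n$ be their transforms as in Eq.~(\ref{legendre}). Then
$\overline{\cal V}_0$ is the convex envelope of the FTGEP, and we have shown that
\begin{equation}
\underline{\cal V}_0\le\underline{\cal V}_1\le\dots\le{\cal V}\le\dots\le
\overline{\cal V}_1\le\overline{\cal V}_0\le{\cal V}_T .
\label{chain}
\end{equation}
We shall prove the following, uniformly for $\varphi$ in any bounded interval.
{\em For every potential (\ref{model}) and every $0<\beta<\infty$,
$\overline{\cal V}_n$ converges to ${\cal V}$. Moreover, in each of the three
cases below there are $C,c>0$ such that}
\begin{equation}
\overline{\cal V}_n(\varphi)-\underline{\cal V}_n(\varphi)\le Ce^{-cn^a},\qquad
a=\begin{cases}
1 & \text{massive sine-Gordon},\\
1/2 & V\text{ a quartic polynomial},\\
2/(2q^2-q+1) & V\text{ a polynomial of degree }2q\ge6 .
\end{cases}
\label{main}
\end{equation}
{\em In the first two cases the rate is attained with no restriction on the
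graphs.}

It is enough to estimate $z_*-z_n^-$ and $z_n^+-z_*$ for the fixed reference,
uniformly for bounded $j$. Indeed, the choices $\varphi_0=\varphi\pm1$ give
\[
F(j)+j\varphi\le\overline F_n(j)+j\varphi\le
\max_\pm{\cal V}_G(\varphi\pm1,\mu)-|j| ,
\]
while both ${\cal V}$ and $\overline{\cal V}_n$ are at least $F(0)$. Their
suprema may therefore be restricted to a bounded interval of $j$ that does not
depend on $n$. The same restriction can only decrease $\underline{\cal V}_n$.
The source term is infinitesimally form-bounded with respect to $H$, so $z_*$
and $\Delta$ are continuous in $j$ and have positive minima on that interval.
From now on $C$ and $c$ denote positive constants independent of $n$, $N$, $z$
and $j$, and we work in the range $z_*-\frac12\min(\Delta,z_*)\le z\le B$.

The proof rests on the spectrum of the bounded self-adjoint operator
\[
S=1+K^{-1/2}PWPK^{-1/2}
\]
on the range of $P$. It satisfies
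$\langle K^{1/2}\psi,SK^{1/2}\psi\rangle=\langle\psi,(H+z)\psi\rangle$ there, and
$K^{1/2}{\cal K}_n$ consists of the vectors $p(S)1$ with $p$ a polynomial of
degree at most $n$. Let $L=L_N\ge1$ bound $\|S\|$ for all $z$ and $j$ considered,
and let $\lambda_0$ be the bottom of the spectrum of $S$. If $\psi\perp\Omega$,
then $\langle\psi,(H+z)\psi\rangle\ge\frac12\Delta\|\psi\|^2$, and
Eq.~(\ref{KH}) gives
\[
\langle\psi,(H+z)\psi\rangle\ge g\,\langle\psi,K\psi\rangle,\qquad
g=(2+4B/\Delta)^{-1}.
\]
By the min-max principle, the spectrum of $S$ lies in $[g,L]$ apart from at most
one simple eigenvalue below $g$. The number $g$ does not depend on $N$. As in the
analysis of the Lanczos method \cite{Kaniel}, let $p_n$ be the Chebyshev
polynomial of degree $n$ for the interval $[g,L]$, normalized by $p_n(0)=1$. Then
$p_n\ge1$ on the negative axis, and
\begin{equation}
|p_n|\le\rho\equiv2e^{-2n\sqrt{g/L}}\quad\hbox{on }[g,L].
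\end{equation}

We apply this first below $z_*$. Let $\epsilon_N$ be the infimum of
$\langle\psi,(H+z_*)\psi\rangle$ over unit vectors in the range of $P$. Take
$z=z_*-\eta$ with $2\epsilon_N<\eta\le\eta_0$, where
$\eta_0\le\frac12\min(\Delta,z_*)$ will be fixed shortly. Choose such a unit
vector with $\langle\psi,(H+z_*)\psi\rangle\le\eta/2$. Then
$\langle\psi,(H+z)\psi\rangle\le-\eta/2$, and
$\langle\psi,K\psi\rangle\le2B$ by Eq.~(\ref{KH}). Since also
$H+z\ge-\eta\ge-\eta K/z$, we have
\[
-\eta/z\le\lambda_0\le-\eta/(4B).
\]
Let $u$ be the corresponding unit eigenvector of $S$, and put
$v=K^{1/2}\psi/\|K^{1/2}\psi\|$. Because $\langle v,Sv\rangle<0$, the part of $v$
orthogonal to $u$ has squared norm at most $\eta/(zg)$. The part of $\psi$
orthogonal to $\Omega$ has squared norm at most $\eta/(2\Delta)$. Finally,
$|\langle1,v\rangle|\ge\sqrt{z/(2B)}\,|\langle1,\psi\rangle|$. These three facts
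and Eq.~(\ref{overlap}) give $|\langle1,u\rangle|\ge c_0>0$ if $\eta_0$ is small
enough, with $c_0$ and $\eta_0$ independent of $N$. Therefore
\[
\langle p_n(S)1,S\,p_n(S)1\rangle\le-c_0^2\eta/(4B)+L\rho^2 .
\]
When the right side is negative, $z_n^-\ge z_*-\eta$. It follows that
\begin{equation}
z_*-z_n^-\le C(\epsilon_N+L\rho^2).
\label{upper}
\end{equation}
(If no $\eta\le\eta_0$ meets the two conditions, then $\epsilon_N+L\rho^2\ge c$,
and Eq.~(\ref{upper}) follows from $z_*\le B$.)

This already proves that the upper bounds converge for every potential
(\ref{model}). Polynomials in finitely many modes are dense in
$D(H_0^{1/2})\cap L^4$: one conditions on finitely many modes and then uses the
density of polynomials in finite-dimensional Gaussian Sobolev spaces. This space
contains $\Omega$, and the form of $H$ is continuous on it because $W\in L^2$.
Hence $\epsilon_N$ decreases to zero. It does so uniformly in $j$ by Dini's
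theorem, since it is an infimum of continuous functions of $j$. In
Eq.~(\ref{upper}) we now let $n\to\infty$ and afterwards $N\to\infty$.

Now take $z=z_*+\eta$ with $\eta\ge0$, so that $S\ge0$, and suppose
$\lambda_0>0$. Put $h(\lambda)=(1-\lambda/\lambda_0)p_n(\lambda)$ if
$\lambda_0<g$, and $h=p_n$ otherwise. In both cases $|h|\le L\rho/\lambda_0$ on
the spectrum of $S$, and $h(\lambda)=1-\lambda s(\lambda)$ with a polynomial $s$
of degree at most $n$. The vector $\chi=K^{-1/2}s(S)K^{-1/2}1$ belongs to
${\cal K}_n$. Its residual obeys $R^{1/2}Pr=h(S)K^{-1/2}1$, so that
\begin{equation}
\|R^{1/2}Pr\|\le CL\rho/\lambda_0,\qquad \lambda_0\ge\eta/(4B).
\label{lower}
\end{equation}
The second inequality follows from Eq.~(\ref{KH}), $H+z\ge\eta$ and $\eta\le B$.

In the massive sine-Gordon case we choose $N=\infty$. Then $\epsilon_N=0$,
$Pr=r$, and $L$ is a constant. By Eq.~(\ref{lower}), $d_n(z)<\Theta$ whenever
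$\eta>C\rho$, so $z_n^+-z_*\le C\rho$. Together with Eq.~(\ref{upper}) this is
the first line of Eq.~(\ref{main}).

For the rest of the proof $V$ is a polynomial. H\"older's inequality with the
exponents $2N+4$ and $(2N+4)/(N+1)$, followed by Eq.~(\ref{hyper}), gives
$\|WP\|\le e(2N+3)^q\|W\|_2$. The operator $W$ changes the number of quanta by at
most $2q$, and $K\ge c(\hat N+1)$. With respect to $\hat N$, the operator $S-1$
thus has at most $4q+1$ block diagonals, each of norm at most $C(N+1)^{q-1}$. For
$N\ge1$ we may therefore use
\begin{equation}
\|WP\|\le CN^q,\qquad L=CN^{q-1}.
\label{norms}
\end{equation}

In the quartic case choose $N=4n+4$. No graph is then omitted, $Pr=r$, and
$L\rho\le Ce^{-c\sqrt n}$. As before, Eq.~(\ref{lower}) gives
$z_n^+-z_*\le CL\rho$. The same inequality also controls $\epsilon_N$. At
$z=z_*$, comparing Eq.~(\ref{lower}) with Eq.~(\ref{exclusion}) shows that
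$\lambda_0\le CL\rho$, which is trivially true also if $\lambda_0=0$. For large
$n$, then, $\lambda_0<\min(g,\frac14)$ is an eigenvalue. Write its eigenvector as
$K^{1/2}\psi$ with $\|\psi\|=1$. By Eq.~(\ref{KH}),
\[
\langle\psi,(H+z_*)\psi\rangle=\lambda_0\langle\psi,K\psi\rangle
\le2\lambda_0\langle\psi,(H+z_*)\psi\rangle+2B\lambda_0 ,
\]
so $\epsilon_N\le4B\lambda_0\le CL\rho$. Inserting this in Eq.~(\ref{upper})
proves the second line of Eq.~(\ref{main}).

For $q\ge3$ the choice $N\propto n$ does not make $\rho$ small. We let $N$ grow
more slowly, and must then show that states with many quanta carry little
weight. The estimate needed is
\begin{equation}
\delta_N\equiv\sup_{\ell\ge0}\|P_N^\perp e^{-\ell(H+z_*)}1\|
\le C\exp\big(-cN^{1/(2q+1)}\big).
\label{tail}
\end{equation}
To prove it, note that $X$ in Eq.~(\ref{FK}) is a Wick polynomial of degree $2q$
in the field on the cylinder. Since $W1\perp1$, we have
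$\|X\|^2\le2\ell\|W\|_2^2/\mu$. Equation (\ref{B}) for $4W$ gives
$\|e^{-X}\|_4^4=\langle1,e^{-\ell(H_0+4W)}1\rangle\le e^{C\ell}$.

Let $\xi'$ be an independent copy of $\xi$, and let $X(\alpha)$ be $X$ evaluated
on $\xi\cos\alpha+\xi'\sin\alpha$. For real $\alpha$ it has the same distribution
as $X$. As a function of $\alpha$ it is a trigonometric polynomial of degree at
most $2q$. Let $A$ be the sum of the moduli of its $4q+1$ Fourier coefficients.
Each coefficient has $L^p$ norm at most $\|X\|_p$, so Eq.~(\ref{hyper}) gives
$\|A\|_{4k}\le Ck^q\sqrt\ell$ for all integers $k\ge1$. On a complex disc of
radius $k/[2q(k+A)]$ about a real $\alpha$, the function $X(\alpha)$ changes by
at most $2k$. Cauchy's estimate for $Y(\alpha)=e^{-X(\alpha)}$, followed by
H\"older's inequality, yields
\begin{equation}
|Y^{(k)}(\alpha)|\le[2qe^2(k+A)]^k\,Y(\alpha),\qquad
\|Y^{(k)}(\alpha)\|\le e^{C\ell}\big(Ck^q\sqrt{1+\ell}\big)^k ,
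\label{cauchy}
\end{equation}
with $C$ independent of $k$, $\ell$ and $\alpha$. In particular $Y$ is smooth as
an $L^2$-valued function.

Let $Y_m$ be the component of $e^{-X}$ of Wick degree $m$. Mehler's formula
\cite{Janson} reads
\[
{\bf E}[Y(\alpha)Y(\alpha')]=\sum_m\|Y_m\|^2\cos^m(\alpha-\alpha').
\]
Here $\cos^m\alpha$ is the characteristic function of a sum of $m$ independent
signs, whose moment of order $2k$ is at least $m^k$. Differentiating $k$ times in
each variable gives $\sum_mm^k\|Y_m\|^2\le\|Y^{(k)}(0)\|^2$. The conditional
expectation in Eq.~(\ref{FK}) is a contraction which preserves the Wick degree.
Since $z_*>0$, we conclude that
\[
\|P^\perp e^{-\ell(H+z_*)}1\|\le
e^{C\ell}\big(Ck^q\sqrt{(1+\ell)/N}\big)^k .
\]
For large $N$ take $k=\lfloor c_1N^{1/(2q+1)}\rfloor$ and $\ell_1=c_2k$. If $c_1$
and $c_2$ are small enough, the right side is at most $e^{-k}$ for all
$\ell\le\ell_1$. For $\ell>\ell_1$, the vector $e^{-\ell(H+z_*)}1$ differs from
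its value at $\ell_1$ by at most $e^{-\Delta\ell_1}$ in norm. This proves
Eq.~(\ref{tail}).

Letting $\ell\to\infty$ in Eq.~(\ref{tail}) and using Eq.~(\ref{overlap}), we get
$\|P^\perp\Omega\|\le C\delta_N$. Also
$\|P\Omega\|\ge\langle1,\Omega\rangle\ge c$. Since $(H+z_*)\Omega=0$ and $H_0$
commutes with $P$,
\begin{equation}
\epsilon_N\le\frac{\langle P\Omega,(H+z_*)P\Omega\rangle}{\|P\Omega\|^2}
=-\frac{\langle WP\Omega,P^\perp\Omega\rangle}{\|P\Omega\|^2}
\le CN^q\delta_N .
\label{eps}
\end{equation}

It remains to bound $P^\perp r=-P^\perp W\chi$ for the vector $\chi$ of
Eq.~(\ref{lower}), when $z=z_*+\eta$ with $\eta>0$. The exact solution
$\chi_*=(H+z)^{-1}1=\int_0^\infty e^{-\ell(H+z)}1\,d\ell$ satisfies
$\|P_N^\perp\chi_*\|\le\delta_N/\eta$. The difference $y=\chi-P\chi_*$ obeys
\[
K^{1/2}SK^{1/2}y=P(H+z)y=-Pr+(WP)^*P^\perp\chi_* .
\]
By Eqs.~(\ref{lower}) and (\ref{norms}),
$\|y\|\le C\eta^{-2}(L\rho+N^q\delta_N)$. For $N>2q$ we have
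$P^\perp WP_{N-2q}=0$, and hence
$P^\perp W\chi=P^\perp WP\,(y+P_{N-2q}^\perp\chi_*)$. Adding the two parts of the
residual gives
\[
d_n(z)^{1/2}\le CN^{2q}\eta^{-2}(\rho+\delta_{N-2q}).
\]
Comparison with $\Theta$ shows that
\begin{equation}
z_n^+-z_*\le CN^q(\rho+\delta_{N-2q})^{1/2}.
\label{zplusrate}
\end{equation}
Finally choose $N=\lceil n^{(2q+1)a}\rceil$ with $a=2/(2q^2-q+1)$. Because
$1-\frac12(q-1)(2q+1)a=a$, both $\rho$ and $\delta_{N-2q}$ are at most
$Ce^{-cn^a}$. Equations (\ref{upper}), (\ref{eps}) and (\ref{zplusrate}) now give
the third line of Eq.~(\ref{main}), and the proof is complete.

To summarize, the FTGEP of Ref.~\cite{Lu} heads a sequence of variational bounds
which converges to the exact effective potential of the continuum theory in
infinite volume. For polynomial and massive sine-Gordon potentials, diagrams of
one more order give lower bounds, and the enclosure shrinks as in
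Eq.~(\ref{main}). For $\lambda\phi^4$ both bounds come from Hankel matrices of
the unrestricted diagrams (\ref{diagrams}), at any $\lambda>0$ and for either
sign of the mass term. The exchange of space and time, the Brillouin--Wigner
trial vectors and the Chebyshev estimate are known tools. What we have added is
the lower bound (\ref{zplus}), the restriction on the number of quanta which
extends convergence to all potentials (\ref{model}), and the rates. Read with
$\beta$ as a spatial length, the same estimates enclose the vacuum energy on a
circle, which is the quantity computed in Refs.~\cite{RV,LK,EMRV}.

Some limitations should be stated. The bounds themselves do not involve the
unknown gap $\Delta$, but the constants $C$ and $c$ do, and we claim no
uniformity as $\beta\to\infty$. At strong coupling or low temperature $\Theta$
can be very small, so the lower bound may need a high order before it becomes
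useful. The number of diagrams grows factorially, and we have not evaluated them
numerically. For potentials (\ref{model}) outside the three cases of
Eq.~(\ref{main}), the lower bounds are valid, but we have not proved that they
converge. The real-time thermo-particle energies of Ref.~\cite{Lu} are not
treated. Lastly, the Gaussian formulas of Ref.~\cite{Lu} can be written in any
dimension, whereas our result concerns one space dimension. In two space
dimensions the exact $\lambda\phi^4$ theory already needs counterterms beyond
normal ordering \cite{GJ}, and an extension would have to build them into the
trial wave functionals.

\end{document}
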